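\documentclass{article}
\usepackage{amsmath,amssymb,enumerate,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hyp}{Hypotheses}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cy}{{\mathcal C}}
\newcommand{\Lipc}{{\rm Lip}_c(\Omega)}
\newcommand{\dist}{{\rm dist}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{A short proof of the De Giorgi type characterisation of $BV$ functions on convex domains in Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Om$ be an open convex subset of a separable Hilbert space carrying a Gaussian measure with a log-concave weight. A theorem of Angiuli, Ferrari and Pallara recovers the total variation of a function on $\Om$ from the associated Neumann semigroup at small times. We give a short proof which quotes only textbook results and requires no regularity of $\Om$.
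\end{abstract}

\section*{Introduction}

This note concerns functions of bounded variation on an open convex subset $\Om$ of a separable Hilbert space $X$. The reference measure is $\nu=e^{-U}\gamma$, where $\gamma$ is Gaussian and $U$ is convex, and derivatives are taken along the Cameron--Martin space $H$.

The idea of measuring variation through a semigroup is due to De Giorgi \cite{Deg}. Its Gaussian counterpart, based on the Ornstein--Uhlenbeck semigroup, was developed by Fukushima and Hino \cite{Fuk,FH} and, with analytic methods, in \cite{AMMP}. Fomin differentiable measures are treated in \cite{DPL}. These papers deal with the whole space. On a convex domain, with $U=0$, Lunardi, Miranda and Pallara \cite{LMP} handled the restrictions of those functions in $BV(X,\gamma)\cap L^2(X,\gamma)$ whose variation does not charge $\partial\Om$. Intrinsic $BV$ spaces on open sets were then studied in \cite{AMM}.

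Let $T_\Om(t)$ be the semigroup of the form $\int_\Om\gen{D_Hu,D_Hv}_H\,d\nu$. The main theorem of Angiuli, Ferrari and Pallara \cite[Theorem 2.8]{AFP} says that $u\in L^2(\Om,\nu)$ has bounded variation exactly when $\int_\Om|D_HT_\Om(t)u|_H\,d\nu$ stays bounded as $t\to0^+$, and that in this case
\[
|D_\nu u|(\Om)=\lim_{t\to0^+}\int_\Om|D_HT_\Om(t)u|_H\,d\nu .
\]
The hard part is to bound the limit by the variation. The proof in \cite{AFP}, the only one known to us, rests on a commutation formula between $D_H$ and $T_\Om(t)$. To reach it, the authors penalise $U$ by the squared $H$-distance $d_\Om^2$ from $\Om$, introduce vector-valued semigroups, and control the Hessian of the penalisation in the limit. They use the approximation theorem and the infinite dimensional gradient estimates of \cite{AFP19}, together with continuity and integrability assumptions on $D_H^2d_\Om^2$.

We use none of these tools. We show directly that the resolvent $(I-\tau L_\Om)^{-1}$ of the generator reduces the total variation by the factor $(1+\tau)^{-1}$, and then we iterate. The point is to \emph{approximate the function first and the measure afterwards}. On a compact convex set $K\subset\Om$, one cut-off and Mehler's formula replace $u$ by a smooth cylindrical function $f$. Outside $K$ the gradient of $f$ is bounded, but we have no useful estimate of it. None is needed, because we then choose a smooth cylindrical log-concave weight so close to $\chi_Ke^{-U}$ that the complement of $K$ is negligible. For such a weight the required inequality is a classical one in $\R^n$. The boundary of $\Om$ never enters, so the theorem holds for every open convex set, and no second derivatives of $U$ are needed.

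The ingredients are familiar. The inequality in $\R^n$ is the Bakry--\'Emery gradient bound \cite{BGL}, with its usual proof by synchronous coupling. Mehler's formula and conditional expectations are the standard means of smoothing $BV$ functions in Wiener space \cite{AMMP}, and Lipschitz cut-offs on domains appear in \cite{LMP,AMM}. Stability under approximation of a log-concave measure is the theme of \cite{ASZ} and also underlies \cite{AFP19}; we need only an elementary instance of it. Finally, gradient bounds are known to yield contraction of the variation in ${\rm RCD}$ spaces, see e.g.\ \cite[Proposition 3.1]{BG}. There, good global approximations of $u$ exist by the definition of $BV$. The order of approximation described above lets us do without them.

\section{Hypotheses and preliminaries}

Let $X$ be an infinite dimensional separable real Hilbert space and let $\gamma$ be a centred nondegenerate Gaussian measure on $X$, with covariance $Q_\infty$. For basic facts on Gaussian measures see \cite{Bog}. Choose an orthonormal basis $(v_i)$ of $X$ with $Q_\infty v_i=\lambda_iv_i$. The vectors $e_i=\sqrt{\lambda_i}\,v_i$ form an orthonormal basis of $H=Q_\infty^{1/2}(X)$, and the coordinates $\xi_i(x)=\lambda_i^{-1/2}\gen{x,v_i}$ are independent standard Gaussian variables. We set
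\[
\pi_n=(\xi_1,\dots,\xi_n),\qquad \Pi_nx=\sum_{i\le n}\xi_i(x)e_i,\qquad
\hat h=\sum_{i}\gen{h,e_i}_H\,\xi_i\quad(h\in H).
\]
Thus $\Pi_n$ is an orthogonal projection in $X$ and $\Pi_nx\to x$ for every $x$. We write $D_H$ for the gradient along $H$, $\partial_hf=\gen{D_Hf,h}_H$ and $\partial_i=\partial_{e_i}$. A Lipschitz function on $X$ has a bounded $H$-gradient, defined $\gamma$-a.e.\ \cite[Section 5.11]{Bog}. Our cylindrical functions are those in
\[
\Cy=\{\varphi\circ\pi_n:\ n\in\N,\ \varphi\in C_b^1(\R^n)\}.
\]
This space is dense in $L^2$ of every finite Borel measure on $X$. The following assumptions are in force throughout.

\begin{hyp}\label{hyp}
\begin{enumerate}[\rm(i)]
\item $U\in C^1(X)$ is convex and $|D_HU|_H\in L^2(X,\nu)$, where $\nu:=e^{-U}\gamma$;
\item $\Om\subseteq X$ is nonempty, open and convex.
\end{enumerate}
\end{hyp}

Since $U$ lies above a continuous affine function, $e^{-U}\in L^q(X,\gamma)$ for all $q<\infty$. By H\"older's inequality, $\nu$ is finite, $\|\hat h\|_{L^2(X,\nu)}\le c|h|_H$, and Hypotheses \ref{hyp} follow from those of \cite{AFP}, where $U$ is convex and belongs to $C^2(X)\cap D^{1,q}(X,\gamma)$ for all $q<\infty$.

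Let $\Lipc$ be the space of bounded Lipschitz functions whose support has positive distance from $X\setminus\Om$; we regard them as functions on $X$. The indicator of an open set $A\subseteq\Om$ is the increasing limit of the functions $1\wedge(k\,\dist(\cdot,X\setminus A)-1)^+$. Hence $\Lipc$ generates the Borel $\sigma$-algebra of $\Om$ and is dense in $L^1$ and $L^2$ of every finite Borel measure on $\Om$. For $g\in\Lipc$ and $h\in H$ put
\[
\partial_h^*g=\partial_hg-(\hat h+\partial_hU)g .
\]
The map $h\mapsto\partial_h^*g$ is linear and continuous from $H$ to $L^2(\Om,\nu)$. For $f\in\Cy$, Gaussian integration by parts applied to $fge^{-U}$ gives
\begin{equation}\label{ibp}
\int_\Om f\,\partial_h^*g\,d\nu=-\int_\Om g\,\partial_hf\,d\nu .
\end{equation}

\subsection{The semigroup on $\Om$ and its finite dimensional models}

By \eqref{ibp}, the operator $D_H:\Cy\to L^2(\Om,\nu;H)$ is closable in $L^2(\Om,\nu)$. The domain of its closure is $D^{1,2}(\Om,\nu)$, and \eqref{ibp} extends to all $f$ in this space. The class $\mathcal FC_b^\infty$ used in \cite{AFP} gives the same closure: mollify in $\R^n$ for one inclusion, and replace $f$ by $f\circ\Pi_n$ for the other.

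Let $L_\Om$ be the nonpositive self-adjoint operator of the form $\int_\Om\gen{D_Hu,D_Hv}_H\,d\nu$ on $D^{1,2}(\Om,\nu)$, and let $T_\Om(t)=e^{tL_\Om}$. For $\tau>0$ the resolvent $R_\tau=(I-\tau L_\Om)^{-1}$ is bounded from $L^2(\Om,\nu)$ to $D^{1,2}(\Om,\nu)$, and $w=R_\tau f$ satisfies
\begin{equation}\label{res}
(w,\psi)_\tau:=\int_\Om\big(w\psi+\tau\gen{D_Hw,D_H\psi}_H\big)\,d\nu=\int_\Om f\psi\,d\nu,\qquad\psi\in\Cy .
\end{equation}
By the spectral theorem, for $u\in L^2(\Om,\nu)$ and $t>0$ we have $T_\Om(t)u\in D^{1,2}(\Om,\nu)$ and
\begin{equation}\label{exp}
\lim_{k\to\infty}(R_{t/k})^ku=T_\Om(t)u,\qquad\lim_{s\to0^+}T_\Om(s)u=u\qquad\text{in }L^2(\Om,\nu).
\end{equation}

We call a measure on $X$ \emph{elementary} if it has the form $m=e^{-W\circ\pi_n}\gamma$, where $W\in C^\infty(\R^n)$ is convex and its derivatives of every positive order are bounded. For these measures the following estimates are classical.

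\begin{lemma}\label{finite}
Let $m$ be elementary and $\tau>0$. For every $f\in\Cy$ there is a unique $w=R^m_\tau f\in\Cy$ such that
\begin{equation}\label{resm}
\int_X\big(w\psi+\tau\gen{D_Hw,D_H\psi}_H\big)\,dm=\int_Xf\psi\,dm,\qquad\psi\in\Cy .
\end{equation}
It depends linearly on $f$ and satisfies $\|w\|_\infty\le\|f\|_\infty$, $\|D_Hw\|_\infty\le\|D_Hf\|_\infty$ and
\begin{equation}\label{estm}
\int_X|D_Hw|_H\,dm\le\frac1{1+\tau}\int_X|D_Hf|_H\,dm,\qquad
\int_X|D_Hw|_H^2\,dm\le\frac1\tau\int_Xf^2dm .
\end{equation}
\end{lemma}

\begin{proof}
Enlarging $n$, we may write $f=\varphi\circ\pi_n$. Let $\Psi(z)=|z|^2/2+W(z)$, let $B$ be a Brownian motion in $\R^n$, and let $Z^z$ solve
\[
dZ_t=-\nabla\Psi(Z_t)\,dt+\sqrt2\,dB_t,\qquad Z_0=z .
\]
The drift is smooth and globally Lipschitz. It is standard that $P(t)\varphi(z)=\mathbb E\,\varphi(Z_t^z)$ is then the symmetric Markov semigroup of the form $\int|\nabla\varphi|^2e^{-\Psi}dz$, whose domain contains $C_b^1(\R^n)$, and that $e^{-\Psi}dz$ is invariant \cite[Sections 1.10, 1.11 and 3.2]{BGL}.

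Since $Z^z-\sqrt2B$ solves an ordinary differential equation, $Z_t^z$ is of class $C^1$ in $z$. By convexity of $W$,
\[
\frac d{dt}|Z_t^z-Z_t^{z'}|^2\le-2|Z_t^z-Z_t^{z'}|^2 ,
\]
so $z\mapsto Z^z_t$ is $e^{-t}$-Lipschitz. Therefore $P(t)\varphi\in C_b^1(\R^n)$ and $|\nabla P(t)\varphi|\le e^{-t}P(t)|\nabla\varphi|$. Set
\[
w=\Big(\int_0^\infty e^{-s}P(\tau s)\varphi\,ds\Big)\circ\pi_n .
\]
The uniform bounds follow at once, and the first inequality in \eqref{estm} follows by invariance. The resolvent equation in $\R^n$ gives \eqref{resm} when $\psi$ depends only on $\pi_n$; for general $\psi$, integrate out the other coordinates. Taking $\psi=w$ in \eqref{resm} gives $\|w\|_{L^2(m)}\le\|f\|_{L^2(m)}$, hence uniqueness and linearity, and also the second inequality in \eqref{estm}.
\end{proof}

\subsection{$BV$ functions: definition and a known fact}

\begin{definition}
A function $u\in L^2(\Om,\nu)$ belongs to $BV(\Om,\nu)$ if there is an $H$-valued Borel measure $D_\nu u$ on $\Om$, with finite total variation $|D_\nu u|(\Om)$, such that
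\begin{equation}\label{bv}
\int_\Om u\,\partial_h^*g\,d\nu=-\int_\Om g\,d\gen{D_\nu u,h}_H,\qquad g\in\Lipc,\ h\in H .
\end{equation}
\end{definition}

The measure is unique, by density of $\Lipc$. By \eqref{ibp}, every $f\in D^{1,2}(\Om,\nu)$ belongs to $BV(\Om,\nu)$, and
\begin{equation}\label{sob}
|D_\nu f|(\Om)=\int_\Om|D_Hf|_H\,d\nu .
\end{equation}
The next lemma is the usual lower semicontinuity of the variation. In \cite{AFP} this step is taken from \cite{AMM}. We include a proof only to keep the note self-contained.

\begin{lemma}\label{lsc}
Let $f_k\in D^{1,2}(\Om,\nu)$ converge to $u$ in $L^2(\Om,\nu)$, and suppose that $C:=\liminf_k\int_\Om|D_Hf_k|_H\,d\nu$ is finite. Then $u\in BV(\Om,\nu)$ and $|D_\nu u|(\Om)\le C$.
\end{lemma}

\begin{proof}
Fix $i$ and consider, on the vector lattice $\Lipc$, the functional
\[
\Lambda g=-\int_\Om u\,\partial_i^*g\,d\nu=\lim_{k\to\infty}\int_\Om g\,\partial_if_k\,d\nu .
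\]
It has finite norm $\|\Lambda\|$ with respect to $\|\cdot\|_\infty$. So it is the difference of the bounded positive functionals given by $\Lambda^\pm g=\sup\{\pm\Lambda g':0\le g'\le g\}$ for $g\ge0$. The lattice is stable under $g\mapsto g\wedge1$. By the Daniell--Stone theorem \cite[Section 4.5]{Dud}, $\Lambda$ is therefore represented by a finite signed Borel measure $\mu_i$ on $\Om$, provided that $\Lambda^\pm g_n\to0$ whenever $1\ge g_n\downarrow0$ pointwise.

To check this, put $b_n(x)=\sup_{s\in\R}\big(g_n(x+se_i)-|s|\big)$. Then $b_n$ is Lipschitz, $g_n\le b_n\le1$ and $|\partial_ib_n|\le1$. Moreover $b_n\to0$ pointwise, by Dini's theorem on the segment $|s|\le1$. Given $\eps>0$, choose $\psi\in\Lipc$ with $|\psi|\le1$ and $\Lambda\psi\ge\|\Lambda\|-\eps$. If $|g|\le g_n$, then $|g+(1-b_n)\psi|\le1$, so $\Lambda g\le\eps+\Lambda(b_n\psi)$. Thus
\[
\Lambda^\pm g_n\le\eps+\Lambda(b_n\psi).
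\]
The functions $\partial_i^*(b_n\psi)$ are bounded in $L^2(\Om,\nu)$, and by \eqref{ibp} their scalar products with each fixed $f_k$ tend to $0$. Since $f_k\to u$, we get $\Lambda(b_n\psi)\to0$, as required.

Now let $G=\sum_{i\le n}G_ie_i$ with $G_i\in\Lipc$ and $|G|_H\le1$. Then
\[
\sum_{i\le n}\int_\Om G_i\,d\mu_i=\lim_{k\to\infty}\int_\Om\gen{G,D_Hf_k}_H\,d\nu\le C .
\]
By density of $\Lipc$ and projection onto the unit ball of $\R^n$, the measure $(\mu_1,\dots,\mu_n)$ has total variation at most $C$. Letting $n\to\infty$, we see that $\mu=\sum_i\mu_ie_i$ satisfies $\sum_j|\mu(A_j)|_H\le C$ for every countable Borel partition $(A_j)$ of $\Om$. Hence $\mu$ is an $H$-valued measure with $|\mu|(\Om)\le C$. It satisfies \eqref{bv} for $h=e_i$, and so for all $h\in H$ by linearity and continuity.
\end{proof}

\section{The De Giorgi type characterisation}

Theorem \ref{main} follows from a resolvent estimate, which combines two approximations. The first concerns the function.

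\begin{lemma}\label{function}
Let $u\in BV(\Om,\nu)$, let $K\subset\Om$ be nonempty, compact and convex, and let $\eps>0$. There is $f\in\Cy$ such that
\[
\|f-u\|_{L^2(K,\nu)}<\eps,\qquad\int_K|D_Hf|_H\,d\nu<|D_\nu u|(\Om)+\eps .
\]
\end{lemma}

\begin{proof}
{\bf Step 1: cut-off.} By compactness there is $r>0$ such that the convex set $O=\{\dist(\cdot,K)<3r\}$ lies in $\Om$, and $U$ and its Fr\'echet derivative are bounded on $O$. Put
\[
\eta=1\wedge\big(2-\dist(\cdot,K)/r\big)^+,\qquad a=\eta u,\qquad\sigma=\eta e^UD_\nu u+(uD_H\eta)\gamma .
\]
Then $a\in L^2(X,\gamma)$, and $\sigma$ is an $H$-valued measure of finite variation on $X$. On $K$ we have $a=u$ and $|\sigma|=e^U|D_\nu u|$. For $g\in\Cy$ the function $\eta e^Ug$ belongs to $\Lipc$, and
$e^{-U}\partial_i^*(\eta e^Ug)=\eta(\partial_i-\xi_i)g+g\,\partial_i\eta$. So \eqref{bv} gives
\begin{equation}\label{sigma}
-\int_Xa\,(\partial_i-\xi_i)g\,d\gamma=\int_Xg\,d\gen{\sigma,e_i}_H,\qquad g\in\Cy,\ i\in\N .
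\end{equation}

\noindent{\bf Step 2: smoothing.} Let $c_n=e^{-1/n}$, $s_n=(1-c_n^2)^{1/2}$ and
\[
M_ng(x)=\int_Xg\big(z_n(x,y)\big)\,d\gamma(y),\qquad z_n(x,y)=\Pi_n(c_nx+s_ny)+(I-\Pi_n)y .
\]
This is the conditional expectation given $\pi_n$, followed by the Mehler operator of $\R^n$ at time $1/n$. In particular $M_n$ is a self-adjoint contraction in $L^2(X,\gamma)$. Since $z_n(x,y)\to x$ for all $x,y$, we have $M_ng\to g$ in $L^2(X,\gamma)$ for $g\in\Cy$, and hence for all $g\in L^2(X,\gamma)$. Differentiating the Gaussian kernel shows that $M_ng$ is a smooth function of $\pi_n$ and that
\begin{equation}\label{kernel}
|D_HM_ng|_H^2\le s_n^{-2}M_n(g^2).
\end{equation}
In particular $M_ng\in\Cy$ if $g$ is bounded and Borel. For such $g$ and for $i\le n$,
\begin{equation}\label{dual}
\int_Xg\,\partial_iM_nv\,d\gamma=-c_n\int_Xv\,(\partial_i-\xi_i)M_ng\,d\gamma,\qquad v\in L^2(X,\gamma).
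\end{equation}
Indeed, for $v\in\Cy$ this follows from $\partial_iM_nv=c_nM_n\partial_iv$ and Gaussian integration by parts, and both sides are continuous in $v$ by \eqref{kernel}.

Set $f_n=M_na$. As $U$ is bounded on $K$, we have $f_n\to u$ in $L^2(K,\nu)$. Let $\theta=\chi_Ke^{-U}$ and $G_n=\theta\,D_Hf_n/|D_Hf_n|_H$, with $G_n=0$ where $D_Hf_n=0$. Apply \eqref{dual} with $v=a$ to the $n$ components of $G_n$, and then use \eqref{sigma}:
\[
\int_K|D_Hf_n|_H\,d\nu=\int_X\gen{G_n,D_Hf_n}_H\,d\gamma=c_n\int_X\gen{M_nG_n,d\sigma}_H\le\int_XM_n\theta\,d|\sigma| .
\]
The function $\theta$ is bounded and upper semicontinuous, and $z_n(x,y)\to x$ everywhere. Fatou's lemma for the finite measure $|\sigma|\otimes\gamma$ therefore yields
\[
\limsup_{n\to\infty}\int_K|D_Hf_n|_H\,d\nu\le\int_X\theta\,d|\sigma|=|D_\nu u|(K).
\]
Take $n$ large and $f=(\zeta\circ\pi_n)f_n$, where $\zeta\in C_c^\infty(\R^n)$ equals $1$ near $\pi_n(K)$.
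\end{proof}

The second approximation concerns the measure.

\begin{lemma}\label{measure}
If $K\subseteq X$ is nonempty, closed and convex, then $\chi_K\nu$ is a limit of elementary measures in the total variation norm.
\end{lemma}

\begin{proof}
The function equal to $U$ on $K$ and to $+\infty$ elsewhere is convex and lower semicontinuous. It is therefore a supremum of continuous affine functions, and since $X$ is separable a sequence $(\ell_i)$ of them suffices. The convex functions $W_k=\frac1k\log\sum_{i\le k}e^{k\ell_i}$ satisfy
\[
\max_{i\le k}\ell_i\le W_k\le\max_{i\le k}\ell_i+\frac{\log k}k .
\]
Hence $\lim_k\lim_ne^{-W_k\circ\Pi_n}=\chi_Ke^{-U}$ pointwise. Moreover $e^{-W_k(\Pi_nx)}\le e^{-\ell_1(\Pi_nx)}\le e^{c(1+|x|)}$, which is $\gamma$-integrable by Fernique's theorem. So both limits hold in $L^1(X,\gamma)$. Each measure $e^{-W_k\circ\Pi_n}\gamma$ is elementary.
\end{proof}

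\begin{proposition}\label{key}
For every $u\in BV(\Om,\nu)$ and $\tau>0$,
\[
\int_\Om|D_HR_\tau u|_H\,d\nu\le\frac{|D_\nu u|(\Om)}{1+\tau}.
\]
\end{proposition}

\begin{proof}
Fix $\phi\in\Cy$ and write $V=|D_\nu u|(\Om)$, $\delta=\|\phi-u\|_{L^2(\Om,\nu)}$.

There are nonempty compact convex sets $K_j\subset\Om$ with $\nu(\Om\setminus K_j)\to0$. Indeed, $\nu$ is inner regular, and the closed convex hull of a compact set $A\subset\Om$ is compact. This hull lies in $\Om$, because $A+B(0,r)\subseteq\Om$ for some $r>0$, and so ${\rm conv}(A)+B(0,r)\subseteq\Om$.

Let $f_j\in\Cy$ be given by Lemma \ref{function} with $K=K_j$ and $\eps=1/j$. For $m=\chi_{K_j}\nu$ we then have
\begin{equation}\label{choice}
\int_X|D_Hf_j|_H\,dm<V+\frac1j,\qquad\|\phi-f_j\|_{L^2(X,m)}<\delta+\frac1j .
\end{equation}
The integrands are bounded and the inequalities are strict. By Lemma \ref{measure}, \eqref{choice} thus also holds for an elementary measure $m=m_j$ within distance $1/j$ of $\chi_{K_j}\nu$. In particular $m_j\to\chi_\Om\nu$ in total variation.

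Put $w_j=R_\tau^{m_j}\phi=R_\tau^{m_j}f_j+R_\tau^{m_j}(\phi-f_j)$. We apply the first inequality in \eqref{estm} to the first summand, and the second one, with the Cauchy--Schwarz inequality, to the other. By \eqref{choice},
\begin{equation}\label{split}
\int_X|D_Hw_j|_H\,dm_j\le\frac{V+1/j}{1+\tau}+\Big(\frac{m_j(X)}\tau\Big)^{1/2}\Big(\delta+\frac1j\Big).
\end{equation}

By Lemma \ref{finite}, $w_j$ and $D_Hw_j$ are bounded on $X$, uniformly in $j$. So replacing $m_j$ by $\chi_\Om\nu$ in the equation \eqref{resm} for $w_j$, or on the left of \eqref{split}, causes an error which tends to $0$. Comparing with \eqref{res}, we obtain
\[
\lim_{j\to\infty}(w_j,\psi)_\tau=\int_\Om\phi\psi\,d\nu=(R_\tau\phi,\psi)_\tau,\qquad\psi\in\Cy .
\]
The sequence $(w_j)$ is bounded in $D^{1,2}(\Om,\nu)$ and $\Cy$ is dense there, so $w_j\to R_\tau\phi$ weakly in this space. The functional $w\mapsto\int_\Om|D_Hw|_H\,d\nu$ is convex and continuous, hence weakly lower semicontinuous. Thus \eqref{split} gives
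\[
\int_\Om|D_HR_\tau\phi|_H\,d\nu\le\frac V{1+\tau}+\Big(\frac{\nu(\Om)}\tau\Big)^{1/2}\|\phi-u\|_{L^2(\Om,\nu)} .
\]
Finally let $\phi\to u$ in $L^2(\Om,\nu)$, so that $R_\tau\phi\to R_\tau u$ in $D^{1,2}(\Om,\nu)$.
\end{proof}

We can now prove the main result, which contains \cite[Theorem 2.8]{AFP}.

\begin{theorem}\label{main}
Under Hypotheses $\ref{hyp}$, let $u\in L^2(\Om,\nu)$.
\begin{enumerate}[\rm(i)]
\item If $\liminf_{t\to0^+}\|D_HT_\Om(t)u\|_{L^1(\Om,\nu;H)}<\infty$, then $u\in BV(\Om,\nu)$, and $|D_\nu u|(\Om)$ does not exceed this lower limit.
\item If $u\in BV(\Om,\nu)$, then $\|D_HT_\Om(t)u\|_{L^1(\Om,\nu;H)}\le e^{-t}|D_\nu u|(\Om)$ for all $t>0$.
\end{enumerate}
Consequently $\lim_{t\to0^+}\|D_HT_\Om(t)u\|_{L^1(\Om,\nu;H)}$ exists in $[0,\infty]$. It is finite if and only if $u\in BV(\Om,\nu)$, and then it equals $|D_\nu u|(\Om)$.
\end{theorem}

\begin{proof}
For (i), apply Lemma \ref{lsc} to $f_k=T_\Om(t_k)u$, where $t_k\to0^+$ realises the lower limit. For (ii), formula \eqref{sob} allows us to iterate Proposition \ref{key}:
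\[
\int_\Om|D_H(R_{t/k})^ku|_H\,d\nu\le\Big(1+\frac tk\Big)^{-k}|D_\nu u|(\Om),\qquad k\in\N .
\]
Let $k\to\infty$ and use \eqref{exp}, Lemma \ref{lsc} and \eqref{sob}.
\end{proof}

\begin{remark}{\rm
The factor $e^{-t}$ cannot be improved: if $\Om=X$, $U=0$ and $u=\xi_1$, then $T_\Om(t)u=e^{-t}u$. The corresponding bound in \cite[Theorem 2.10]{AFP} is stated with $e^{-t/\lambda_1}$, where $\lambda_1$ is the largest eigenvalue of $Q_\infty$. For $\lambda_1\ge1$ that bound follows from (ii), and for $\lambda_1<1$ the example shows that the factor should be $e^{-t}$. This has no effect on the limit as $t\to0^+$.
}\end{remark}

\begin{remark}{\rm
Dropping the assumptions on $d_\Om$ matters even for simple domains. In \cite[Hypotheses 4]{AFP} the function $d_\Om^{-2}\|D_H^2d_\Om^2\|_{\mathcal H_2}$, where $\|\cdot\|_{\mathcal H_2}$ is the Hilbert--Schmidt norm, is required to lie in $L^2(X,\nu)$. For $U=0$ and the half-space $\Om=\{\xi_1<0\}$ we have $d_\Om=\xi_1^+$. The function then equals $2\xi_1^{-2}$ on $\{\xi_1>0\}$, which is not square integrable. Theorem \ref{main} covers this case.
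}\end{remark}

\end{document}
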